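\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lied}{\mathfrak{d}}
\newcommand{\lier}{\mathfrak{r}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bG}{\mathbf{G}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Main}{Theorem \ref{classexp}}

\title[Averaging derivations]{Averaging derivations of Lie algebras with applications to infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

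\begin{abstract}
A theorem of J.~Der\'e states that an infra-nilmanifold admits an expanding map exactly when the Lie algebra of its covering group has a positive grading. We give a short proof which uses neither algebraic groups nor Gromov's theorem. The main step is a single average, taken in the solvable radical of the derivation algebra, which makes a grading both rational and invariant under the holonomy group. The same argument applies to non-negative gradings and non-trivial self-covers.
\end{abstract}

\maketitle

All Lie algebras in this paper are finite dimensional and all fields are subfields of $\C$. A grading $\lien=\bigoplus_{i\in\Z}\lien_i$ of a Lie algebra, where $[\lien_i,\lien_j]\subseteq\lien_{i+j}$, is called positive or non-negative if all degrees $i$ with $\lien_i\neq0$ are so, and non-trivial if $\lien\neq\lien_0$. An invertible linear map is expanding if all its eigenvalues have absolute value $>1$. It is partially expanding if it has eigenvalues other than $1$ and all of these have absolute value $>1$. A grading determines automorphisms $\delta_t$, the dilations, which multiply $\lien_i$ by $t^i$.

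\smallskip

By a theorem of Gromov \cite{gromov}, a closed manifold with an expanding map is homeomorphic to an infra-nilmanifold. Der\'e \cite[Theorem 3.1]{dere} determined which infra-nilmanifolds occur, and our purpose is to give a simpler proof of his result:

\begin{Main}
For an infra-nilmanifold $\Gamma\backslash G$, where $G$ has Lie algebra $\lie$, the following conditions are equivalent:
\begin{enumerate}[$(1)$]
\item there is an expanding map on $\Gamma\backslash G$;
\item there is a positive grading of $\lie$;
\item there is an expanding automorphism of $\lie$.
\end{enumerate}
\end{Main}

The main difficulty is to replace a positive grading of $\lie$ by one which is defined over $\Q$ and preserved by the holonomy group. In \cite{dere} these are two separate theorems on algebraic groups. The first uses the conjugacy of maximal tori, the existence of one defined over the ground field, and its split and anisotropic parts. The second uses the existence and conjugacy of Levi factors and the structure of reductive groups. Cornulier \cite[Theorems 1.4 and 3.26]{cornulier} obtained both results independently, the first one before Der\'e, also by means of maximal tori and Levi factors. Mathieu \cite[Lemmas 10 and 11]{mathieu} gave a short proof of rationality alone, by multiplying Galois conjugates in a maximal torus defined over $\Q$. To pass between gradings and maps, \cite{dere} quotes a criterion of Dekimpe and Der\'e \cite{dd}, which rests on Gromov's theorem and on a comparison of the endomorphisms of commensurable lattices.

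\smallskip

We work instead in the solvable radical of the derivation algebra. The radical involves no choice, so the Galois group and the holonomy group both act on it and no conjugacy theorem is needed. Its elements need not commute or be semisimple, but their eigenvalues are given by linear forms, and this is all that averaging requires. Both theorems thus follow from one statement about matrices, Theorem \ref{average}, which needs only Lie's theorem and the fact that semisimple Lie algebras are perfect. The traces of blocks in its proof are an additive form of the determinants of blocks in \cite{dere}, and the average corresponds to the products of conjugates in \cite{dere,mathieu}.

The first section contains this argument. In the second we deduce Theorem \ref{classexp} directly from Mal'cev's classical results on lattices, together with its analogue for self-covers. The last section, which is not needed for Theorem \ref{classexp}, shows that the method also gives the general statements of \cite{dere} on algebraic groups.

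\section{Gradings under field extensions and automorphisms}
\label{sec:gradings}

For a Lie algebra $\lied$ over $E$ and an extension $E\subseteq F$ we write $\lied^F=F\otimes_E\lied$. We use two textbook facts about the solvable radical $\lier$ of a Lie algebra $\lied$ over an algebraically closed field, see \cite[Sections 5.2 and 19.1]{humphreys}:
\begin{enumerate}
\item[(L1)] $\lied=\lier+[\lied,\lied]$, since the semisimple Lie algebra $\lied/\lier$ is perfect;
\item[(L2)] $\lier$ acts by scalars on every irreducible finite dimensional $\lied$-module (a form of Lie's theorem).
\end{enumerate}
By a mean we always understand the arithmetic mean of a finite family.

\begin{Thm}
\label{average}
Let $\lied\subseteq\gl(n,E)$ be a Lie subalgebra normalized by a finite group $H\le\GL(n,E)$, and let $I$ be an interval of $\Q$. If $D\in\lied^\C$ has all its eigenvalues in $I$, then there is an $A\in\lied$ which commutes with $H$, has all its eigenvalues in $I$ and satisfies $\tr A=\tr D$.
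\end{Thm}

\begin{proof}
Let $K\subseteq\C$ be the algebraic closure of $E$, let $\lier$ be the radical of $\lied^K$ and put
$$C=\{X\in\lier \mid \tr X=\tr D\text{ and all eigenvalues of $X$ lie in $I$}\}.$$

We first show that $C$ is non-empty and closed under means. A composition series of the $\lied^K$-module $K^n$ puts $\lied^K$, and hence $\lied^\C$, in block triangular form. Let $\tau_j(X)$ be the trace of the $j$-th diagonal block of $X$ divided by the size of that block. Then $\tau_j(D)$ is a mean of eigenvalues of $D$, so it lies in $I$. The equations
$$\tau_j(X)=\tau_j(D)\quad\text{for all }j$$
form a linear system over $K$ with a solution in $\lied^\C$, hence with a solution in $\lied^K$. The $\tau_j$ vanish on commutators, so by (L1) there is a solution in $\lier$. By (L2), the diagonal blocks of any $X\in\lier$ are scalar, so its eigenvalues are the numbers $\tau_j(X)$. Therefore our solution belongs to $C$, and $C$ is closed under means because the $\tau_j$ are linear.

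Now let $H\times\Gal(K/E)$ act on $\gl(n,K)$, the first factor by conjugation and the second on the entries with respect to the standard basis. This action is additive, preserves $\lied^K$ and permutes its solvable ideals, so it preserves $\lier$. It does not change a characteristic polynomial with rational coefficients, so it preserves $C$. Its orbits are finite, since the entries are algebraic over $E$. The mean of an orbit in $C$ is thus a fixed point $A\in C$. Being fixed by $\Gal(K/E)$ it lies in $\lied$, and being fixed by $H$ it commutes with $H$.
\end{proof}

We recall the usual way of grading a complex Lie algebra by an automorphism $\varphi$, compare \cite[Section 3]{dd} and \cite[Lemma 8]{mathieu}. The generalized eigenspaces of $\varphi$ satisfy $[V_\lambda,V_\mu]\subseteq V_{\lambda\mu}$. So if $\Sigma\le\C^\ast$ is the group generated by the eigenvalues, every homomorphism $w\colon\Sigma\to\Z$ gives a grading in which $V_\lambda$ has degree $w(\lambda)$. If $\varphi$ is expanding or partially expanding, we can choose $w$ such that
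\begin{equation}
\label{weight}
w(\lambda)>0\quad\text{for every eigenvalue }\lambda\neq1.
\end{equation}
Indeed, the homomorphism $\log|\cdot|\colon\Sigma\to\R$ satisfies these finitely many strict inequalities. It suffices to replace its values on a basis of $\Sigma$ modulo torsion by nearby rational numbers and to clear denominators.

Applying Theorem \ref{average} to derivations gives Theorems 1.2, 1.3, 2.2 and 2.3 of \cite{dere} at once:

\begin{Thm}
\label{grading}
Let $\lien$ be a Lie algebra over $E$, let $E\subseteq F$ be a field extension and let $H\le\Aut(\lien)$ be finite. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\lien^F$ has a positive grading;
\item[(b)] $\lien^F$ has an expanding automorphism;
\item[(c)] $\lien$ has a positive grading whose components are preserved by $H$;
\item[(d)] $\lien$ has an expanding automorphism which commutes with $H$.
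\end{enumerate}
The same holds with ``non-negative and non-trivial'' in place of ``positive'' and ``partially expanding'' in place of ``expanding''.
\end{Thm}

\begin{proof}
Extension of scalars and the dilation $\delta_2$ give (c)$\Rightarrow$(a)$\Rightarrow$(b) and (c)$\Rightarrow$(d)$\Rightarrow$(b). Assume (b). By \eqref{weight}, $\lien^\C$ has a grading of the required type. Let $D$ be the derivation which multiplies the component of degree $i$ by $i$. Derivations are defined by linear equations over $E$, so $D\in\Der(\lien)^\C$. Apply Theorem \ref{average} to $\lied=\Der(\lien)$, with $I=\Q_{>0}$ in the first case and $I=\Q_{\ge0}$ in the second, and multiply the resulting derivation $A$ by a positive integer to make its eigenvalues integers.

The generalized eigenspaces $\lien_i=\ker(A-i)^{\dim\lien}$ decompose $\lien$, are preserved by $H$ and satisfy $[\lien_i,\lien_j]\subseteq\lien_{i+j}$ by the Leibniz rule. All degrees lie in $I$, and in the second case the grading is non-trivial because $\tr A>0$.
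\end{proof}

\section{Applications to infra-nilmanifolds}

Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\lie$. We identify $\Aut(G)$ with $\Aut(\lie)$ and let $(g,h)\in G\rtimes\Aut(G)$ act on $G$ by $x\mapsto g\,h(x)$. An infra-nilmanifold is a compact quotient $M=\Gamma\backslash G$, where $\Gamma\le G\rtimes\Aut(G)$ is discrete and torsion-free and has finite image $H$ in $\Aut(G)$. The group $H$ is the holonomy group, and $N=\Gamma\cap G$ is a lattice in $G$. Every $H$-invariant inner product on $\lie$ defines a left-invariant Riemannian metric on $G$ which descends to $M$. A $C^1$ map $f\colon M\to M$ is expanding if there are $c>0$ and $\lambda>1$ such that $\|Df^k(v)\|\ge c\lambda^k\|v\|$ for all $v\in TM$ and $k\geq1$. By compactness this does not depend on the metric.

We need the following standard facts about a lattice $\Lambda$ in $G$, see \cite[Chapter II]{raghunathan} and \cite[Sections 5.1 and 5.4]{cg}:
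\begin{enumerate}
\item[(M1)] the $\Q$-span of $\log\Lambda$ is a rational form of the Lie algebra $\lie$, and there are additive lattices $L,L'$ in $\lie$ with $L\subseteq\log\Lambda\subseteq L'$;
\item[(M2)] every injective endomorphism of $\Lambda$ extends to an automorphism of $G$.
\end{enumerate}
Let $\lien$ be the $\Q$-span of $\log N$. By the Baker--Campbell--Hausdorff formula, $N^\Q=\exp\lien$ is a subgroup of $G$, and it is normalized by $\Gamma$.

Conjugating $\Gamma$ by an element of $G$ changes neither $H$ nor the diffeomorphism type of $M$. The following normalization is part of the usual set-up, see \cite[Section 1]{dd}, and we prove it only for completeness.

\begin{Lem}
\label{rational}
After conjugating $\Gamma$ by an element of $G$, the group $H$ preserves $\lien$ and $\Gamma\subseteq N^\Q\rtimes H$.
\end{Lem}

\begin{proof}
Let $G=G_1\supseteq G_2\supseteq\cdots$ be the lower central series and put $Q_i=N^\Q G_i$. Suppose that $\gamma(e)\in Q_i$ for all $\gamma\in\Gamma$, as is the case for $i=1$. The group $W=Q_i/Q_{i+1}$ is the quotient of the real vector space $G_i/G_{i+1}$ by the image of $N^\Q\cap G_i$, so it is a vector space over $\Q$. The formula $\gamma(g)=(\gamma g\gamma^{-1})\,\gamma(e)$ shows that $\Gamma$ acts on $W$ by affine maps. Since $N$ acts trivially, the orbits are finite, and the mean of an orbit is a fixed point $Q_{i+1}x$. Thus $(x^{-1}\gamma x)(e)\in x^{-1}Q_{i+1}x$ for all $\gamma\in\Gamma$, which is our hypothesis for $i+1$ and the group $x^{-1}\Gamma x$. After finitely many steps every $\gamma=(g,h)\in\Gamma$ has $g=\gamma(e)\in N^\Q$, and then $h=g^{-1}\gamma$ normalizes $N^\Q$.
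\end{proof}

Every covering map $f\colon M\to M$ gives an automorphism of $G$ as follows. A lift $\tilde f\colon G\to G$ is a homeomorphism, and $\theta(\gamma)=\tilde f\gamma\tilde f^{-1}$ is an injective endomorphism of $\Gamma$. The subgroup $\Lambda$ generated by all $\gamma^{|H|}$ with $\gamma\in\Gamma$ satisfies $\theta(\Lambda)\subseteq\Lambda\subseteq N$. It is a lattice, because $N/\Lambda$ is a finitely generated nilpotent torsion group and hence finite. By (M2), $\theta|_\Lambda$ extends to some $\varphi\in\Aut(G)$, which we call the linearization of $f$.

\smallskip

We can now prove the main theorem. The choice of a dilation by a congruence goes back to Epstein and Shub \cite{es} for flat manifolds; see \cite{cornulier,dd} for nilpotent versions. The comparison of a lift with its linearization is in the spirit of Shub \cite{shub} and Franks \cite{franks}.

\begin{Thm}
\label{classexp}
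For an infra-nilmanifold $\Gamma\backslash G$, where $G$ has Lie algebra $\lie$, the following conditions are equivalent:
\begin{enumerate}[$(1)$]
\item there is an expanding map on $\Gamma\backslash G$;
\item there is a positive grading of $\lie$;
\item there is an expanding automorphism of $\lie$.
\end{enumerate}
\end{Thm}

\begin{proof}
Normalize $\Gamma$ as in Lemma \ref{rational}. Since $\lie=\lien^\R$, Theorem \ref{grading} shows that (2) and (3) are both equivalent to the existence of a positive grading of $\lien$ preserved by $H$.

Suppose that there is such a grading. Its dilations $\delta_t$ commute with $H$, so for $\gamma=(g,h)\in\Gamma$ we have
$$\delta_t\gamma\delta_t^{-1}=\big(\delta_t(g)g^{-1}\big)\,\gamma.$$
By the Baker--Campbell--Hausdorff formula, $\log(\delta_t(g)g^{-1})$ is a polynomial in $t$ with coefficients in $\lien$. It vanishes at $t=1$, so
$$\log\big(\delta_t(g)g^{-1}\big)=\sum_{k\ge1}(t-1)^k\,v_{\gamma,k}\qquad\text{with }v_{\gamma,k}\in\lien.$$
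Take an additive lattice $L\subseteq\log N$ and an integer $m\geq1$ such that $m\,v_{\gamma,k}\in L$ for all $k$ and all $\gamma$ in a finite generating set of $\Gamma$. For $t=m+1$ and each generator we get $\delta_t(g)g^{-1}\in N$. Hence $\delta_t\Gamma\delta_t^{-1}\subseteq\Gamma$, and $\delta_t$ induces a smooth map on $\Gamma\backslash G$. For an $H$-invariant inner product in which the components of the grading are orthogonal, this map stretches every tangent vector by a factor of at least $t\ge2$. This proves (1).

Conversely, let $f$ be an expanding map. It is a local diffeomorphism of a closed manifold and hence a covering map. Passing to an iterate, we may assume that $\|Df(v)\|\ge2\|v\|$ for a metric as above, so that $\tilde f^{-1}$ is $\frac12$-Lipschitz for the left-invariant distance $d$ on $G$. Let $\varphi$ be the linearization of $f$. The continuous function $g\mapsto d(\tilde f(g),\varphi(g))$ is $\Lambda$-invariant, hence bounded by some $b$. Therefore
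$$d(e,\varphi(g))\ge d(\tilde f(e),\tilde f(g))-2b\ge 2\,d(e,g)-2b,$$
and by induction $d(e,\varphi^{-k}(g))\le2^{-k}d(e,g)+2b$. So every orbit of $\varphi^{-1}$ eventually stays in the compact ball of radius $2b+1$ around $e$. Taking logarithms, we find a constant $B$ with $\limsup_{k}\|\varphi^{-k}(X)\|\le B$ for all $X\in\lie$. Applied to arbitrarily large multiples of $X$, this gives $\varphi^{-k}(X)\to0$. Thus $\varphi$ is expanding, which proves (3).
\end{proof}

The characterization of self-covers in \cite[Theorem 3.3]{dere} needs only one further observation.

\begin{Thm}
\label{classcov}
For an infra-nilmanifold $\Gamma\backslash G$, where $G$ has Lie algebra $\lie$, the following conditions are equivalent:
\begin{enumerate}[$(1)$]
\item there is a self-cover of $\Gamma\backslash G$ with more than one sheet;
\item there is a non-negative and non-trivial grading of $\lie$;
\item there is a partially expanding automorphism of $\lie$.
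\end{enumerate}
\end{Thm}

\begin{proof}
By Theorem \ref{grading}, (2) and (3) are equivalent and give a non-negative and non-trivial grading of $\lien$ preserved by $H$. As above, some $\delta_t$ with $t\ge2$ induces a self-cover. Comparing volumes, we see that it has $\det\delta_t>1$ sheets.

Conversely, let $\varphi$ be the linearization of a self-cover with more than one sheet. Comparing covolumes and using $[\theta(\Gamma):\theta(\Lambda)]=[\Gamma:\Lambda]$, we get
$$|\det\varphi|=[\Lambda:\theta(\Lambda)]=[\Gamma:\theta(\Gamma)]>1.$$
The additive group generated by $\log\Lambda$ is a lattice by (M1) and is mapped into itself by $\varphi$, so the eigenvalues of $\varphi$ are algebraic integers. In the number field they generate, let $w$ be the valuation at a prime dividing $\det\varphi$. It is non-negative on all eigenvalues and positive on at least one, so it defines a non-negative and non-trivial grading of $\lie^\C$. Theorem \ref{grading} now gives (2).
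\end{proof}

\section{Applications to linear algebraic groups}

We end by recovering \cite[Theorems 1.1 and 2.1]{dere}. Let $\bG\le\GL(n,\C)$ be a linear algebraic $E$-group. Its Lie algebra has the form $\liea^\C$ with $\liea\subseteq\gl(n,E)$, and both $\bG$ and $\liea^\C$ contain the semisimple parts of their elements \cite[Sections 3 and 4]{borel}. We also use that a closed group of diagonal matrices is an intersection of kernels of characters \cite[Section 8.2]{borel}, and that algebraic representations of a complex reductive group are completely reducible \cite[Chapter VIII]{hochschild}.

\begin{Thm}
Let $H\le\bG(E)$ be contained in a reductive subgroup $S$ of $\bG$. If $\bG$ has an expanding (respectively partially expanding) element, then $\bG(E)$ has one which commutes with $H$.
\end{Thm}

\begin{proof}
We may take the given element $x$ semisimple, say $x=\operatorname{diag}(\lambda_i)$ in some basis. Choose $w$ as in \eqref{weight}. The matrices $\operatorname{diag}(t^{w(\lambda_i)})$ satisfy every character equation that $x$ does, so they lie in $\bG$. Hence $D=\operatorname{diag}(w(\lambda_i))$ lies in $\liea^\C$. It has positive trace and eigenvalues in $I=\Q_{>0}$ (respectively $I=\Q_{\geq0}$).

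Define $\lier$, $C$ and $\tau_j$ as in the proof of Theorem \ref{average}, for $\liea$ and with $K=\C$. As there, $C$ is non-empty and closed under means, and it is invariant under conjugation by $S$. The forms $\tau_j|_\lier$ are the composition factors of the $\lier$-module $\C^n$, so $S$ permutes them. Their common kernel $\mathfrak u$ has an $S$-invariant complement in $\lier$. The forms separate the points of this complement, so $S$ has finite orbits on it. Since $C+\mathfrak u=C$, one of these orbits lies in $C$, and its mean $D'\in C$ commutes with $H$.

Thus $D'\in\lied^\C$, where $\lied$ is the centralizer of $H$ in $\liea$. Theorem \ref{average} for the trivial group gives, after scaling, an $A\in\lied$ with positive trace and eigenvalues in $I\cap\Z$. If $A_s$ is its semisimple part, then $\exp(\log(2)A_s)\in\bG$ acts by $2^i$ on $\ker(A-i)^n$. These spaces are defined over $E$ and preserved by $H$, so this element has the required properties.
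\end{proof}

\end{document}
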